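\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\mb}{\mathbf{M}_{\mathrm B}}
\newcommand{\bA}{\mathbb A}
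\newcommand{\bC}{\mathbb C}
\newcommand{\bG}{\mathbb G}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\begin{document}

\title{Hodge ideals and cohomology jump loci of singular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cohomology jump loci of rank one local systems on a complex algebraic variety are closed subschemes of its character group. We determine exactly which subschemes arise in this way, with no assumption on the singularities or on the weights. They are the finite unions of pullbacks of certain subschemes invariant under the Mumford--Tate group of the first homology. Each of them is a jump locus of an affine variety with the prescribed mixed Hodge structure on its first homology. If there are no classes of weight zero, the variety can be taken smooth.
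\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Suppose one knows the first homology group of a complex algebraic variety, together with its mixed Hodge structure. Which subschemes of the group of rank one local systems can be cohomology jump loci of the variety?

We answer this question for varieties with arbitrary singularities. We begin with what is known.

\subsection{Singular varieties}

A {\it variety} is a reduced separated scheme of finite type over $\bC$, possibly reducible. Let $X$ be a connected variety and $\Pi=H_1(X,\bZ)$. The rank one local systems on $X$ form the algebraic group $\mb(X)=\Hom(\Pi,\bC^*)$. The {\it cohomology jump loci}
$$
\Sigma^i_k(X)=\{\cL\in\mb(X)\mid \dim H^i(X,\cL)\ge k\}
$$
are closed subschemes defined over $\bQ$. Their ideals $J^i_k(X)\subset\bQ[\Pi]$ are the {\it cohomology jump ideals}, see \ref{subJ}.

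For $X$ smooth and quasi-projective, the reduced loci are finite unions of torsion-translated subtori, by Simpson \cite{Si1} and Budur--Wang \cite{BW2}, following Green--Lazarsfeld \cite{GL}. Nothing of this kind holds for all singular varieties, since their fundamental groups are arbitrary \cite{Si2}. Budur and Rubi\'o \cite[Theorem 1.1]{BR} proved that if $W_0H^1(X,\bC)=0$, then the components of the reduced loci through the constant sheaf are subtori. Under the same hypothesis, Esnault and Kerz \cite[Theorem 1.6]{EK} proved that all components are torsion translates of subtori defined by mixed Hodge substructures. See \cite{Ler} for other coefficients, and \cite{Li} for an $\ell$-adic version in positive weights. These results concern the reduced loci. About the scheme structure, Lef\`evre \cite{Lef} showed for smooth $X$ that the completed jump ideals at a variation of mixed Hodge structure are mixed Hodge substructures. Related results on Alexander modules are in \cite{EH}.

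We remove the hypothesis on $W_0$, describe the scheme structure globally, and prove that there is no further restriction.

\subsection{Hodge ideals}\label{subH}

A {\it Hodge lattice} is a finitely generated abelian group $\Pi$, possibly with torsion, with a graded-polarizable mixed Hodge structure on $\Pi_\bQ$ whose types lie among $(0,0)$, $(-1,0)$, $(0,-1)$, $(-1,-1)$. The first homology of a variety is an example. Let $\Pi_-\subset\Pi$ be the preimage of $W_{-1}\Pi_\bQ$. A subgroup $\Pi'\subset \Pi$ is a {\it Hodge subgroup} if $\Pi'_\bQ$ is a mixed Hodge substructure. Let $\MT\subset GL(\Pi_\bQ)$ be the Mumford--Tate group. It is connected and acts trivially on $\Pi_\bQ/W_{-1}$.

Write $[h]$ for the element of a group ring given by $h$. For a subgroup $K$, let $\fa_K$ be the ideal generated by all $[k]-1$ with $k\in K$. Let $\Pi'$ be a Hodge subgroup, $K\subset\Pi'_-$ a subgroup of finite index, and $A=\bQ[\Pi']/\fa_K^n$. The map $k\mapsto\log[k]$ extends linearly to $\lambda:W_{-1}\Pi'_\bQ\to A$, with nilpotent values. The formula
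\begin{equation}\label{eqAct}
g\cdot[h]=[h]\exp\lambda(gh-h)\qquad(h\in\Pi')
\end{equation}
defines an algebraic action of $\MT$ on the ring $A$, for which $\lambda$ is equivariant. These actions are compatible with changing $\Pi'$, $K$, and $n$.

\begin{definition}\label{defH}
An ideal of $\bQ[\Pi]$ is {\it elementary} if, for some $\Pi',K,n$ as above, it is generated by the preimage in $\bQ[\Pi']$ of an $\MT$-stable ideal of $\bQ[\Pi']/\fa_K^n$. A {\it Hodge ideal} is a finite intersection of elementary ideals.
\end{definition}

The main result is that the jump ideals are exactly the Hodge ideals.

\begin{theorem}\label{thmA}
Let $X$ be a connected complex algebraic variety. Then $J^i_k(X)$ is a Hodge ideal for all $i$ and $k$.
\end{theorem}

\begin{theorem}\label{thmB}
Let $\Pi$ be a Hodge lattice and $I\subset\bQ[\Pi]$ a Hodge ideal. There exist a connected affine variety $X$, an isomorphism of Hodge lattices $H_1(X,\bZ)\simeq\Pi$, and integers $i,k$ such that $J^i_k(X)=I$. If $\Pi=\Pi_-$, then $X$ can be taken smooth.
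\end{theorem}

Here are some consequences in geometric terms. Let $T_0=\Hom(\Pi/\Pi_-,\bC^*)$ be the subtorus of $\mb(X)$ with Lie algebra $W_0H^1(X,\bC)$.

\begin{corollary}\label{cor}
Let $X$ be a connected complex algebraic variety.

(1) Every irreducible or embedded component of $\Sigma^i_k(X)$ has the form $\tau\cdot S\cdot Z$. Here $\tau$ is a torsion point, $S$ is a subtorus defined by a mixed Hodge substructure of $H^1(X,\bQ)$, and $Z\subset T_0$ is a subvariety defined over $\overline\bQ$.

(2) If $W_0H^1(X,\bC)=0$, all these components are torsion-translated subtori, and the subscheme $\Sigma^i_k(X)$ is also a jump locus of a smooth affine variety with the same Hodge lattice.

(3) If $H^1(X,\bQ)$ is pure of weight one or two, then at every point the exponential map identifies the germ of the scheme $\Sigma^i_k(X)$ with the germ of its tangent cone.
\end{corollary}

For smooth projective varieties, (3) goes back to \cite{GL}, see also \cite{BW1}.

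\begin{example}
If $\Pi_-=0$, then $\MT$ is trivial and every ideal is a jump ideal.

If $\Pi=\bZ(1)^2$ and $x_j=t_j-1$ in the standard coordinates, then $(x_1-x_2-x_2^2,\,x_2^3)$ is not a jump ideal, by (3), although its zero set is the trivial subtorus.

If $\Pi=H_1(C,\bZ)$ for an elliptic curve $C$ without complex multiplication, then $\MT=GL_2$. The jump ideals with zero set $\{1\}$ are the powers of the augmentation ideal $\fm$. If $C$ has complex multiplication, there is a nonzero Hodge class $q\in\Sym^2\Pi_\bQ=\fm^2/\fm^3$, and $(q)+\fm^3$ occurs as well.
\end{example}

The degree $i$ in Theorem \ref{thmB} is large, and we do not classify the ideals occurring in a fixed degree. Links and Milnor fibers, which are also treated in \cite{BR}, are not considered here.

\subsection{Strategy}

The proof of Theorem \ref{thmA} has three steps. A Galois argument, adapted from \cite[\S4]{EK}, shows that every irreducible or embedded component meets a torsion translate of $T_0$. At the points of these translates the completed jump ideal is $\MT$-stable. This extends the rank one case of \cite{Lef} to singular varieties, with a different proof. Finally, the vector fields of the action \eqref{eqAct} have logarithms as coefficients. The linear independence of these logarithms forces invariance under translations. This step replaces the Ax--Lindemann theorem used in \cite{BR}.

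For Theorem \ref{thmB} one has to turn Hodge classes into geometry without the Hodge conjecture. Andr\'e's theorem \cite{An} that the Mumford--Tate group of a 1-motive is its motivic Galois group does this, but it gives no control of the homology in other degrees. Jump ideals are sensitive to that homology. We therefore first make $I$ equivariant for a larger monoid $G\supset\MT$, whose modules can be built from homomorphisms of semiabelian varieties. Andr\'e's theorem is then used once, at the end, where the uncontrolled homology is free and harmless. The result is a complex of varieties. We turn it into a single variety by repeated deformation to the normal cone, a device used to model suspensions in \cite{ADO}.

\subsection{Organization}

Section \ref{sec2} fixes conventions. Section \ref{sec3} proves Theorem \ref{thmA} and Corollary \ref{cor}. The remaining sections prove Theorem \ref{thmB}: Section \ref{sec4} is algebraic, Section \ref{sec5} constructs the complex of varieties, and Section \ref{sec6} constructs $X$.

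\section{Jump ideals}\label{sec2}

\subsection{Conventions}\label{subJ}

Complexes are graded homologically, with $C[s]_j=C_{j-s}$. Let $C$ be a bounded below complex over a noetherian ring, with finitely generated homology. Choose a quasi-isomorphic bounded below complex $F$ of finite free modules. The ideal $J^i_k(C)$ is generated by the minors of size $\rk F_i-k+1$ of $d_i\oplus d_{i+1}$. It is independent of $F$ and commutes with derived base change \cite[\S2]{BW1}. In particular it can be computed locally from a projective model. We use two immediate consequences.
\begin{itemize}
\item[(J1)] If $C\to C'$ is an isomorphism on homology in degrees $\le i+1$, then $J^i_k(C)=J^i_k(C')$.
\item[(J2)] If $C'$ has a projective model in degrees $\le i-2$, then $J^i_k(C\oplus C')=J^i_k(C)$.
\end{itemize}

Throughout, $R=\bQ[\Pi]$. If $\Pi=H_1(X,\bZ)$ and $Y\to X$ is a morphism, $C(Y)$ denotes the complex of rational singular chains of the pullback to $Y$ of the universal abelian cover of $X$. It is a perfect complex of $R$-modules, and $J^i_k(X)=J^i_k(C(X))$.

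Let $0\to L\to E\to\bZ\to0$ be an extension of free abelian groups of finite rank, and $P\subset E$ the preimage of $1$. There is an isomorphism
\begin{equation}\label{eqSym}
\bQ[P]/\fa_L^{n+1}\xrightarrow{\ \sim\ }\Sym^nE_\bQ,\qquad [p]\mapsto p^n,
\end{equation}
since both sides are dual to the polynomial functions of degree $\le n$ on $P$. It sends $[p]\exp\lambda(v)$ to $(p+v)^n$. Indeed, this identity is polynomial in $v$ and holds for $v\in L$.

\subsection{Affine models}

Every quasi-projective variety carries a torsor under a vector bundle whose total space is affine \cite{Jo}. We call it a {\it Jouanolou torsor}. In general there is the following substitute.

\begin{lemma}\label{lemAff}
For every variety $X$ there is a morphism $X'\to X$ from an affine variety such that $Y\times_XX'\to Y$ is a homotopy equivalence for every morphism $Y\to X$.
\end{lemma}

\begin{proof}
We use induction on the size of an affine open cover. Write $X=O_1\cup O_2$ with $O_1$ affine and $O_2'\to O_2$ already constructed. The variety $O=O_1\times_XO_2'$ is affine, since $X$ is separated. A closed embedding $O\subset\bA^N$ makes $O$ a closed subvariety of both $O_1\times\bA^N$ and $O_2'\times\bA^N$. Glue these two along $O$ to get an affine variety $X'$. After base change to $Y$, both $X'$ and $X$ are homotopy pushouts, and the map between them is a homotopy equivalence on each of the three pieces.
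\end{proof}

\section{Cohomology jump loci of singular varieties}\label{sec3}

In this section $X$ is a connected variety, $\Pi=H_1(X,\bZ)$, and $J=J^i_k(X)$. A maximal ideal $\fm\subset R$ is {\it special} if it contains $\fa_K$ for some $K\subset\Pi_-$ of finite index. Since $\MT$ acts trivially on $R/\fa_K$, it then acts on every $R/\fm^n$.

\subsection{The Galois action}

\begin{proposition}\label{propGal}
Every associated prime $\fp$ of $R/J$ lies in a special maximal ideal.
\end{proposition}

\begin{proof}
A closed point of $V=\Spec R/\fp$ is a character with values in a number field. So for a suitable prime $\ell$, $V$ contains a character $\chi:\Pi\to\overline\bZ_\ell^{\,*}$. Choose $N$ such that $\chi^N$ has trivial reduction. Put $\Lambda_m=(\bZ/\ell^m)[\Pi/N\ell^m\Pi]$ and $\Lambda=\varprojlim\Lambda_m$. This is the completion of $\bZ[\Pi]$ at $(\ell,\fa_{N\Pi})$, so it is noetherian and flat over $\bZ[\Pi]$. The character $\chi$ extends continuously to $\Lambda$.

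The variety $X$ is defined over a finitely generated field $F\subset\bC$. Each $\sigma\in\mathrm{Aut}(\bC/F)$ acts on the profinite completion of $\Pi$, hence on $\Lambda_m$. It also induces a semilinear automorphism, in the derived category, of the \'etale cohomology complex of the tautological rank one local system of $\Lambda_m$-modules. Let $J_\bZ\subset\bZ[\Pi]$ be the integral jump ideal. By Artin's comparison theorem and base change, $\sigma$ preserves each $J_\bZ\Lambda_m$. Hence it preserves $J_\bZ\Lambda$ and permutes its associated primes. By flatness these include the primes minimal over $(\fp\cap\bZ[\Pi])\Lambda$. So after replacing $\sigma$ by a power, $\chi\circ\sigma^j\in V$ for all $j$.

We now choose $\sigma$. Enlarge $F$ so that the first terms of a simplicial resolution of $X$, their compactifications, and all their components and boundary components are defined over $F$. Then the Galois group acts on the weight $0$, $-1$, $-2$ graded pieces of $\Pi\otimes\bQ_\ell$ respectively trivially, as on a subquotient of the Tate module of an abelian variety, and by the cyclotomic character. By Bogomolov's theorem \cite{Bo} and specialization to a number field, the Galois image on the Tate module of an abelian variety over $F$ contains an open subgroup of the homotheties. Apply this to the product of our abelian variety with an elliptic curve. By the Weil pairing, we get $\sigma$ acting on the three graded pieces by $1,\alpha,\alpha^2$, where $\alpha\in\bZ_\ell^*$ has infinite order. Replace it by a power as above.

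Write $\log\chi=x_0+x_1+x_2$ with $x_w\circ\sigma=\alpha^wx_w$. Then $x_0$ vanishes on $\Pi_-$. For $M$ sufficiently divisible,
$$
\beta\mapsto\exp M(x_0+\beta x_1+\beta^2x_2)
$$
is given by power series converging for $|\beta|\le1$, and its value at $\alpha^j$ is $(\chi\circ\sigma^j)^M$. These values lie in the image of $V$ under the $M$-th power map, which is Zariski closed. By Strassmann's theorem, so does the value at $\beta=0$. Thus $V$ contains a character which is trivial on $M\Pi_-$.
\end{proof}

\subsection{The Mumford--Tate action}

\begin{proposition}\label{propMT}
If $\fm$ is special, then the image of $J$ in $A=R/\fm^n$ is $\MT$-stable for every $n$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemAff} we may assume that $X$ is affine. Take $K\subset\Pi_-$ torsion-free of finite index with $\fa_K\subset\fm$. As a representation of $\MT$, the algebra $A$ has a mixed Hodge structure.

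Fix $x_0\in X$. For $x\in X$, let $E_x$ be the first homology of the mapping cone of $\{x_0\}\sqcup\{x\}\to X$. It is a Hodge lattice and an extension of $\bZ$ by $\Pi$. Let $P_x\subset E_x$ be the preimage of a generator. Depending on the generator, the $P_x$ form the universal abelian cover or the opposite torsor. We choose it so that $\Hom_R(C(X),A)$ computes the cohomology of the local system $\cL=\bQ[P]\otimes_RA$. Formula \eqref{eqAct} for $E_x$ gives $\cL_x$ a mixed Hodge structure, and $A\otimes\cL_x\to\cL_x$ is a morphism.

On every smooth connected $Y$ mapping to $X$, these structures form an admissible variation. Indeed, $E|_Y$ is admissible, being of geometric origin. The group $H_1(Y,\bZ)$ has negative weights. So after a finite \'etale cover of $Y$, which is harmless, it maps into $K$, and $P|_Y$ contains a $K$-torsor. The $\bQ$-span $E'$ of this torsor contains $W_{-1}E_\bQ$, so it is a subvariation. By \eqref{eqSym}, $\cL|_Y$ is a quotient of $A\otimes\Sym^{n-1}E'$ by a local system of mixed Hodge substructures. Hence it is admissible.

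Choose proper surjections $Y_0\to X$ and $Y_1\to Y_0\times_XY_0$ with $Y_0,Y_1$ smooth, and let $\pi_j:Y_j\to X$ be the projections. Then
$$
\cL=\ker(\pi_{0*}\pi_0^*\cL\to\pi_{1*}\pi_1^*\cL).
$$
The derived category of mixed Hodge modules on $X$ has a $t$-structure lifting the usual one on constructible complexes \cite[4.6]{Sa}. The displayed formula lifts $\cL$, with its $A$-action, to the heart.

The basic lemma of Beilinson and Nori \cite{No} says that for a constructible sheaf $\mathcal F$ on an affine variety $Z$ of dimension $\le j$, there is a closed $Z'\subset Z$ of dimension $<j$ such that $H^q(Z,Z';\mathcal F)=0$ for $q\ne j$. Apply it repeatedly to $\cL/\fm\cL$. We get a filtration of $X$ by closed subvarieties $X_j$. The perfect complex $R\Gamma(X_j,X_{j-1};\cL)$ over the local ring $A$ has derived fiber concentrated in degree $j$. So it is a free module $F^j$ placed in that degree. With the boundary maps, $F^\bullet$ is a free model of $R\Gamma(X,\cL)$.

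By the previous paragraph, $F^\bullet$ is a complex of $A$-modules in mixed Hodge structures. The Tannakian group of mixed Hodge structures thus acts semilinearly on $F^\bullet$, and it preserves the ideal of minors $JA$. It acts on $A$ through its quotient $\MT$.
\end{proof}

\subsection{Logarithms}

Let $\fp\subset\fm$ with $\fp$ prime and $\fm$ special. Take $K\subset\Pi_-$ torsion-free of finite index with $\fa_K\subset\fm$. Let $\widehat R$ be the completion at $\fm$.

\begin{lemma}\label{lemLog}
Let $k_1,\dots,k_r\in K$ be such that $[k]-1\notin\fp$ for every nontrivial integral combination $k$ of them. For every $\fp$-primary ideal $\fq$, the elements $1,\lambda(k_1),\dots,\lambda(k_r)$ of $\widehat R/\fq\widehat R$ are linearly independent over $R/\fq$.
\end{lemma}

\begin{proof}
First let $\fq=\fp$. Take a complex point over $\fm$ and a component $V$ of $\Spec(R/\fp)_\bC$ through it. The ring $R/\fp$ injects into $\bC[V]$. A relation gives an identity $c_0+\sum c_a\log[k_a]=0$ near this point of $V$. Continuing it along a loop in the smooth locus of $V$ gives $\sum c_aw_a=0$, where $w_a$ is the winding number of $[k_a]$.

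The vectors $(w_a)$ span $\bQ^r$. Otherwise some nontrivial monomial $[k]$ would have all winding numbers zero. It would have no zeros or poles on a smooth compactification, so it would be constant, hence equal to $1$. This is excluded. Thus all $c_a$ vanish.

The given elements define a natural map $N^{r+1}\to N\otimes_R\widehat R$ for each $R$-module $N$. We have shown that it is injective for $N=R/\fp$, hence for the fraction field of $R/\fp$. By flatness and induction on the length, it is injective for $R_\fp$-modules of finite length. Finally, $R/\fq$ embeds in such a module.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

For an associated prime $\fp$ of $R/J$, let $\fq$ be the $\fp$-primary component of $J+\fp^n$. For $n$ large, $J$ is the intersection of these ideals. We show that $\fq$ is elementary for every $n\ge1$.

By Proposition \ref{propGal}, we can choose $\fm$, $K$, and $\widehat R$ as above. An element $\xi$ of $\fg=\mathrm{Lie}\,\MT$ acts on $\widehat R$ by the continuous derivation $\partial_\xi[h]=[h]\lambda(\xi h)$. By Proposition \ref{propMT}, it preserves $J\widehat R$. In a noetherian $\bQ$-algebra, a derivation preserving an ideal preserves its associated primes \cite{Se}. The ideal $\fp\widehat R$ is radical, and its minimal primes are associated to $J\widehat R$ by flatness. So $\partial_\xi$ preserves $\fp\widehat R$, and hence $(J+\fp^n)\widehat R$. For $f\in\fq$, choose $s\notin\fp$ with $sf\in J+\fp^n$. Then $s\,\partial_\xi f\in\fq\widehat R$, and $s$ is a nonzerodivisor modulo $\fq\widehat R$. Therefore
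$$
\partial_\xi\fq\subset\fq\widehat R.
$$

Let $K'=\{k\in K\mid[k]-1\in\fp\}$. Choose a basis $k_1,\dots,k_t\in K$ of $K_\bQ$ such that $k_{r+1},\dots,k_t$ lie in $K'$ and span $K'_\bQ$. Write $\xi h=\sum_a\phi_{a,\xi}(h)k_a$. For $\phi\in\Hom(\Pi,\bQ)$, let $D_\phi$ be the derivation $[h]\mapsto\phi(h)[h]$ of $R$. Then
$$
\partial_\xi=\sum_{a=1}^t\lambda(k_a)D_{\phi_{a,\xi}}.
$$
For $a>r$, the element $[k_a]-1$ is nilpotent modulo $\fq$, so $\lambda(k_a)$ lies in $R/\fq$. Lemma \ref{lemLog} now gives $D_{\phi_{a,\xi}}\fq\subset\fq$ for all $a\le r$ and all $\xi$.

The common kernel of these $\phi_{a,\xi}$ is $\Pi'=\{h\in\Pi\mid\fg h\subset K'_\bQ\}$. The joint eigenspaces of the corresponding derivations are spanned by the cosets of $\Pi'$. So $\fq$ is homogeneous for the grading of $R$ by $\Pi/\Pi'$. Hence it is generated by $\fq'=\fq\cap\bQ[\Pi']$.

For $n=1$ this says that $\fp$ is homogeneous. Since $1\notin\fp$, it follows that $K'\subset\Pi'$. Thus $\fg\Pi'_\bQ\subset K'_\bQ\subset\Pi'_\bQ$. So both spaces are mixed Hodge substructures, and their quotient has type $(0,0)$. That is, $\Pi'$ is a Hodge subgroup and $K'$ has finite index in $\Pi'_-$.

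Finally, $\fa_{K'}^n\subset\fq'$, and the map $\bQ[\Pi']/\fa_{K'}^n\to\widehat R/\fq\widehat R$ is $\fg$-equivariant with kernel $\fq'/\fa_{K'}^n$. Since $\MT$ is connected, this kernel is $\MT$-stable. \hfill$\Box$

\subsection{Proof of Corollary \ref{cor}}

For (1), it suffices to consider the associated subvarieties $V$ of an elementary ideal. Each is a component of the preimage of a subvariety of $\Hom(\Pi'/K,\bC^*)$ defined over $\overline\bQ$. So $V$ is invariant under the identity component $S$ of $\Hom(\Pi/\Pi',\bC^*)$. Since $T_0$ maps onto the identity component of $\Hom(\Pi'/K,\bC^*)$, we have $V\subset\tau ST_0$ with $\tau$ torsion. Take for $Z$ a suitable component of $\tau^{-1}V\cap T_0$.

Part (2) follows from (1) and Theorem \ref{thmB}. In (3), $\MT$ contains the homotheties. So at each point of its zero set, an elementary ideal is generated by homogeneous polynomials in the $\lambda(k)$, $k\in K$. These are linear functions in exponential coordinates. An intersection of homogeneous ideals is homogeneous. \hfill$\Box$

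\section{Resolutions of Hodge ideals}\label{sec4}

From now on, $\Pi$ is a Hodge lattice and $I\subset R$ is a Hodge ideal.

\subsection{Blocks}

Let $\cE\subset\End(\Pi_\bQ)$ be the span of all $g-1$ with $g\in\MT(\bQ)$. It is closed under products. Let $\bQ\oplus\cE$ be the algebra obtained by adjoining a unit, and put
$$
G=1+\cE.
$$
This is an algebraic monoid whose underlying variety is an affine space. It contains $\MT$, since $\MT(\bQ)$ is Zariski dense in $\MT$. For each Hodge subgroup we have $\cE\Pi'\subset W_{-1}\Pi'_\bQ$. So \eqref{eqAct} defines an action of $G$ on $\bQ[\Pi']/\fa_K^n$ by ring endomorphisms. A {\it $G$-module} is a union of finite-dimensional algebraic representations of $G$.

\begin{definition}
A {\it block} $(\Pi',N)$ consists of a Hodge subgroup $\Pi'$ and a finitely generated module $N$ over one of the rings $\bQ[\Pi']/\fa_K^n$ of \ref{subH}, with a $G$-module structure such that $g(ax)=g(a)g(x)$. If $\Pi'\subset\Pi''$, a morphism $(\Pi',N')\to(\Pi'',N'')$ is a $\bQ[\Pi']$-linear $G$-map $N'\to N''$. Otherwise the only morphism is zero. Let $\cS$ be the category of formal finite direct sums of blocks, and
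$$
\Ind(\Pi',N)=R\otimes_{\bQ[\Pi']}N.
$$
\end{definition}

Note that $R$ is free over $\bQ[\Pi']$. We also use the following consequence of the strictness of the weight filtration. If $K_j$ has finite index in $(\Pi_j)_-$ for finitely many Hodge subgroups $\Pi_j$, then $\sum K_j$ has finite index in $(\sum\Pi_j)_-$.

\subsection{Making the ideal equivariant}

The {\it content} of a submodule of a free $R$-module is the ideal generated by the coordinates of its elements.

\begin{proposition}\label{propEq}
There exist a finite-dimensional $G$-module $U$, an $\MT$-stable subspace $U'\subset U$, and a morphism $Q^0=(0,U)\to Q^1$ in $\cS$ with the following property. The image of
$$
N_0=\ker(R\otimes U\to\Ind Q^1)
$$
in $R\otimes(U/U')$ has content $I$.
\end{proposition}

\begin{proof}
Write $I=\bigcap_jI_jR$, where $I_j\subset\bQ[\Pi_j]$ is the preimage of an $\MT$-stable ideal $\bar I_j$ of $A_j=\bQ[\Pi_j]/\fa_{K_j}^n$. The coordinate ring $\cO_G$ is a $G$-module by $(g\varphi)(x)=\varphi(xg)$. View elements $F$ of $\bQ[\Pi_j]\otimes\cO_G$ as polynomial maps on $G$, and let $\bar F$ be the image in $A_j\otimes\cO_G$. Consider the ideal
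$$
\cI_j=\{F\mid x\cdot\bar F(x)\in\bar I_j\text{ for all }x\in G(\bQ)\}.
$$
Its image in $A_j\otimes\cO_G$ is stable under the diagonal action of $G$, since $x\cdot(g\bar F)(x)=xg\cdot\bar F(xg)$. Put $\cI=\bigcap_j\cI_j(R\otimes\cO_G)$. Evaluation at any $x\in\MT(\bQ)$ maps $\cI_j$ into $I_j$. So $\ev_x\cI\subset I$.

We claim that $\ev_1\cI=I$. It suffices to check this at each maximal ideal $\fm$ of $R$. The indices with $\fa_{K_j}\not\subset\fm$ contribute the unit ideal to both sides, so we discard them. Let $\Pi'$ be the sum of the remaining $\Pi_j$. By flatness we may work in $\bQ[\Pi']$, at the maximal ideal $\fm'=\fm\cap\bQ[\Pi']$. This ideal contains $\fa_{\sum K_j}$.

Let $\fm_1\subset\cO_G$ be the ideal of $1$, and $T$ the completion of $\bQ[\Pi']\otimes\cO_G$ at $(\fm',\fm_1)$. The universal point of $G$ is invertible near $1$. By \eqref{eqAct} it defines an $\cO_G$-linear automorphism $\rho$ of $T$, equal to the identity modulo $\fm_1$. The same holds for each $\Pi_j$, compatibly. By the definition of $\cI_j$, we get $\cI_jT=\rho^{-1}(I_jT)$. Completion commutes with finite intersections. So the ideal of $T$ defined by $\cI$ is $\rho^{-1}$ of the one defined by $I$. Reducing modulo $\fm_1$ proves the claim.

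Let $U\subset\cO_G$ consist of the polynomials of degree $\le d$. Take $d$ so large that $N_0=\cI\cap(R\otimes U)$ satisfies $\ev_1N_0=I$. Let $N_j$ be the quotient of $\bQ[\Pi_j]\otimes U$ by its intersection with $\cI_j$, and $Q^1=\bigoplus(\Pi_j,N_j)$. The natural morphism $Q^0\to Q^1$ has induced kernel $N_0$. Let $U'$ consist of the functions vanishing on $\MT$. The evaluations at the points of $\MT(\bQ)$ span the dual of $U/U'$. So the content in question is $\sum_{x\in\MT(\bQ)}\ev_xN_0=I$.
\end{proof}

\subsection{Continuing the resolution}

The next statement is analogous to the embedding theorem for equivariant cohomology in \cite{HLS}.

\begin{proposition}\label{propRes}
Every morphism $Q\to Q'$ in $\cS$ extends to a complex $Q\to Q'\to Q''$ in $\cS$ whose image under $\Ind$ is exact in the middle.
\end{proposition}

\begin{proof}
Let $M$ be the cokernel of $\Ind Q\to\Ind Q'$. List the blocks of $Q$ and $Q'$ as $(\Pi_j,N_j)$, with $N_j$ killed by a power of $\fa_{K_j}$. Fix an associated prime $\fp$ of $M$. Let $\Pi'=\sum\Pi_j$ and $K'=\sum K_j$, both sums being over the $j$ with $\fa_{K_j}\subset\fp$.

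Keep only the blocks with $\Pi_j\subset\Pi'$, and tensor them over $\bQ[\Pi_j]$ with $\bQ[\Pi']/\fa_{K'}^n$. The given morphism induces a $G$-equivariant map between the resulting modules. Its cokernel $N(\fp)$ defines a block $(\Pi',N(\fp))$ with a morphism from $Q'$. The composition with $Q\to Q'$ is zero, since there are no nonzero morphisms from a discarded block to a kept one.

The discarded blocks induce modules that vanish at $\fp$. Hence the localization of $\Ind(\Pi',N(\fp))$ at $\fp$ is $M_\fp/\fa_{K'}^nM_\fp$. The $\fp$-power torsion submodule of $M_\fp$ has finite length. By Krull's intersection theorem, it injects into this quotient for $n$ large. Take such an $n$, and let $Q''$ be the sum of these blocks over all $\fp$. The kernel of $M\to\Ind Q''$ then has no associated primes, so it is zero.
\end{proof}

Fix $m\ge\rk\Pi+3$. By Propositions \ref{propEq} and \ref{propRes}, there is a complex
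\begin{equation}\label{eqQ}
Q^\bullet=(Q^0\to Q^1\to\dots\to Q^m)
\end{equation}
in $\cS$, placed in degrees $0,\dots,-m$, such that $\Ind Q^\bullet$ has homology only in degrees $0$ and $-m$, and $H_0=N_0$.

\section{Complexes of varieties}\label{sec5}

Choose $K\subset\Pi_-$ torsion-free of finite index, so small that $K_{\Pi'}=K\cap\Pi'$ acts unipotently on $N$ for every block $(\Pi',N)$ in \eqref{eqQ}. Put $V_{\Pi'}=\Pi'_\bC/F^0$. By Deligne's equivalence between Hodge lattices without torsion and 1-motives \cite[10.1.3]{De}, $\cA_{\Pi'}=V_{\Pi'}/K_{\Pi'}$ is a semiabelian variety, and morphisms of Hodge structures induce algebraic homomorphisms. Let $u:\Pi'\to\cA_{\Pi'}$ be the natural map. We omit the subscript when $\Pi'=\Pi$, and we put $\Gamma=\Pi/K$.

\subsection{Presheaves and their realization}

Consider quasi-projective varieties $Y$ equipped with a morphism $y:Y\to\cA$. A morphism $(Y,y)\to(Y',y')$ is a pair $(f,\gamma)$ with $f:Y\to Y'$, $\gamma\in\Gamma$, and $y'f=y+u(\gamma)$. Each object has a $\Pi$-cover
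$$
\widehat Y=\{(t,\delta,w)\in Y\times\Gamma\times V\mid y(t)+u(\delta)=w\bmod K\},
$$
where $\Pi$ translates the last two coordinates. It is functorial by $(t,\delta,w)\mapsto(f(t),\delta-\gamma,w)$.

A {\it cell} is an object with $Y$ connected and affine. A {\it presheaf} is a contravariant functor from cells to $\bQ$-vector spaces. Each object $Y$ gives a presheaf $\bQ[Y]$, freely spanned by the morphisms to $Y$. It is projective if $Y$ is a cell.

For a singular simplex $w:\Delta^q\to V$, consider the category of cells $Y$ with a continuous lift $\Delta^q\to\widehat Y$ of $w$. It is nonempty, as one sees from a Jouanolou torsor of $\cA$. It is cofiltered: take the relevant connected components of fiber products and equalizers. For a presheaf $F$, let $F_w=\varinjlim F(Y)$ over this category. The groups
$$
|F|_q=\bigoplus_{w:\Delta^q\to V}F_w
$$
form a simplicial $R$-module, and so a complex $|F|$. This {\it realization} is exact in $F$. We extend it to complexes by totalization.

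Jouanolou torsors and equalizers show that $|\bQ[Y]|$ is the singular chain complex of $\widehat Y$, for every object $Y$. In the same way, for any quasi-projective $Z$, the colimit $\Mor(-,Z)_w$ is the set of continuous maps $\Delta^q\to Z$.

The case $\Pi=0$ gives {\it absolute} presheaves. The tensor product of a presheaf with an absolute presheaf is a presheaf, and $\bQ[Y]\otimes\bQ[Y']=\bQ[Y\times Y']$. By Eilenberg--Zilber, realization preserves these products up to quasi-isomorphism.

A complex of presheaves is {\it of finite type} if it is quasi-isomorphic to a bounded below complex whose terms are finite sums of presheaves $\bQ[Y]$ with $Y$ a cell. By projectivity, this property is preserved by cones, by the tensor products above, and by totalizing left resolutions with uniformly bounded below terms.

Every $\bQ[Y]$ is of finite type. Indeed, a Jouanolou torsor of $Y$ has sections over affine varieties, so its \v Cech nerve gives a resolution. For a semiabelian variety $\cA'$, the absolute presheaf $\underline\cA'=\Mor(-,\cA')\otimes\bQ$ is of finite type. Indeed, by the Breen--Deligne theorem \cite[Theorem 4.10]{Sc}, an abelian group $M$ has a functorial resolution whose terms are finite sums of groups $\bZ[M^r]$. The exterior powers of $\underline\cA'$ are of finite type too, since they are resolved by the complexes computing the homology of the symmetric groups with values in the signed tensor powers.

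\subsection{Logarithm complexes}

The following is a presheaf version of the logarithm sheaves, compare \cite{HK}. Let $Y$ be an object, $\cA'=V'/L$ a semiabelian variety, and $z:Y\to\cA'$ a morphism of varieties. Define
$$
\Log^n(Y,z)(Y')=\bigoplus_{(f,\gamma):Y'\to Y}\Sym^n\big[\bQ\xrightarrow{\ 1\mapsto zf\ }\underline\cA'(Y')\big],
$$
with the two-term complex in degrees $0,-1$ and the symmetric power taken in the graded sense. This is strictly functorial for morphisms of $Y$ together with homomorphisms of $\cA'$ compatible with $z$. Its terms are $\bQ[Y]\otimes\bigwedge^b\underline\cA'$ with $b\le n$. So it is of finite type.

\begin{lemma}\label{lemReal}
Let $P\to\widehat Y$ be the pullback of the $L$-torsor $V'\to\cA'$. Then $|\Log^n(Y,z)|$ is naturally quasi-isomorphic to the chain complex of $\widehat Y$ with coefficients in $\bQ[P]/\fa_L^{n+1}$.
\end{lemma}

\begin{proof}
Let $V'_q$ and $\cA'_q$ be the groups of continuous maps from $\Delta^q$ to $V'$ and $\cA'$, tensored with $\bQ$. In simplicial degree $q$, the realization is $\bigoplus_s\Sym^n[\bQ\to\cA'_q]$, summed over the simplices $s:\Delta^q\to\widehat Y$. Embed it in
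$$
\bigoplus_s\Sym^n[\bQ\oplus V'_q\to\cA'_q],\qquad(c,v)\mapsto c\cdot zs-(v\bmod L).
$$
Each term of the quotient complex is a sum of simplicial vector spaces having a tensor factor $\Sym^aV'_\bullet$ with $a\ge1$. Since $V'$ is contractible, $V'_\bullet$ is acyclic. So the quotient is acyclic.

The map $\bQ\oplus V'_q\to\cA'_q$ is onto. Its kernel is the extension of $\bQ$ by $L_\bQ$ spanned by the pairs $(1,v)$ with $v$ a lift of $zs$. So the larger complex is quasi-isomorphic to the sum of the $n$-th symmetric powers of these kernels. Now apply \eqref{eqSym}.
\end{proof}

\subsection{Lifting the blocks}\label{subLift}

Let $\fo\subset\cE$ consist of the $x$ with $x\Pi'\subset K_{\Pi'}$, for $\Pi'=\Pi$ and for all $\Pi'$ occurring in \eqref{eqQ}. It is a lattice in $\cE$, closed under products. Since $K$ is torsion-free, its elements can be viewed as endomorphisms of $\Pi$.

Left multiplication by $\MT$ gives $\bQ\oplus\cE$ a mixed Hodge structure. The subspace $\cE$ embeds in a sum of copies of $W_{-1}\Pi_\bQ$, and the quotient is $\bQ(0)$. So $\bZ\oplus\fo$ is a Hodge lattice. It defines a semiabelian variety $\cA_\fo$ with $H_1(\cA_\fo,\bZ)=\fo$, and a point $p\in\cA_\fo$. The lifts of $p$ to the universal cover are the images of the elements of $1+\fo$.

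For each $\Pi'$, consider the monoid
$$
M_{\Pi'}=\Pi'\times(1+\fo),\qquad(h_1,g_1)(h,g)=(h_1+g_1h,\,g_1g).
$$
The group $L=K_{\Pi'}\oplus\fo$ acts on this set by addition. Left and right multiplications are affine maps whose linear parts preserve $L$. So
$$
\cR_{\Pi'}=\bQ[M_{\Pi'}]/\fa_L^{n+1}
$$
is a quotient algebra of the monoid algebra. A representation of $M_{\Pi'}$ factors through it if and only if it is polynomial of degree $\le n$ on each coset of $L$. The algebra $\cR_{\Pi'}$ is a finite left $\bQ[\Pi']$-module, so it is left noetherian.

If $(\Pi',N)$ is a block in \eqref{eqQ}, then $M_{\Pi'}$ acts on $N$ by $(h,g)x=[h]\,g(x)$. This is an action because \eqref{eqAct} gives $g\cdot[h]=[gh]$ for $g\in1+\fo$. It is polynomial of bounded degree on the cosets of $L$, by \eqref{eqAct} and since $N$ is generated by a finite-dimensional $G$-module. Fix $n\ge1$ so large that each such $N$ is an $\cR_{\Pi'}$-module.

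Put
$$
\mathbf P_{\Pi'}=\Log^n(\cA_{\Pi'},z),\qquad z:\cA_{\Pi'}\to\cA_{\Pi'}\times\cA_\fo,\quad t\mapsto(t,p).
$$
For $(h,g)\in M_{\Pi'}$, the maps $x\mapsto xh$ and $x\mapsto xg$ on $\bQ\oplus\cE$ are morphisms of mixed Hodge structures. They induce homomorphisms $\cA_\fo\to\cA_{\Pi'}$ and $\cA_\fo\to\cA_\fo$, written $b\mapsto bh$ and $b\mapsto bg$. We have $ph=u(h)$ and $pg=p$. So the endomorphism $(t\mapsto t-u(h),\,-h)$ of the object $\cA_{\Pi'}$ and the homomorphism
$$
(a,b)\mapsto(a-bh,\,bg)
$$
of $\cA_{\Pi'}\times\cA_\fo$ are compatible with $z$. This defines a strict right action of $M_{\Pi'}$ on $\mathbf P_{\Pi'}$. On a coset of $L$, the first map is constant and the second is affine in $(h,g)$. So the action factors through $\cR_{\Pi'}$.

\begin{lemma}\label{lemP}
The homology of $|\mathbf P_{\Pi'}|$ is the $(R,\cR_{\Pi'})$-bimodule $R\otimes_{\bQ[\Pi']}\cR_{\Pi'}$ in degree $0$, compatibly with inclusions $\Pi'\subset\Pi''$.
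\end{lemma}

\begin{proof}
The components of $\widehat\cA_{\Pi'}$ are copies of $V_{\Pi'}$. By Lemma \ref{lemReal}, the homology is therefore $\bQ[\pi_0P]/\fa_L^{n+1}$ in degree $0$. Here $P=V_{\Pi'}\times\Pi\times(1+\fo)$: the triple $(v,h_1,g_1)$ stands for the point $(v\bmod K_{\Pi'},\,h_1\bmod K,\,v+h_1)$ of $\widehat\cA_{\Pi'}$, with the lift $(v,g_1)$ of its image under $z$. An element $(k,x)\in L$ sends it to $(v+k,\,h_1-k,\,g_1+x)$. An element $(h,g)\in M_{\Pi'}$ sends it to $(v-g_1h,\,h_1+g_1h,\,g_1g)$. So the homology is $\bQ[\Pi\times(1+\fo)]/\fa_L^{n+1}$, with $M_{\Pi'}$ acting by right multiplication.
\end{proof}

Let $\Phi(\Pi',N)$ be the bar complex with terms $\mathbf P_{\Pi'}\otimes\cR_{\Pi'}^{\otimes j}\otimes N$. It computes $\mathbf P_{\Pi'}\otimes^L_{\cR_{\Pi'}}N$. It is strictly functorial and additive on the morphisms between our blocks. It is of finite type, since $N$ has a resolution by finite free $\cR_{\Pi'}$-modules. The bimodule in Lemma \ref{lemP} is free on the right. So the homology of $|\Phi(\Pi',N)|$ is $\Ind(\Pi',N)$ in degree $0$, naturally in the block. Therefore $\mathbf Q=\Tot\Phi(Q^\bullet)$ is of finite type, and
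$$
H_*|\mathbf Q|=H_*(\Ind Q^\bullet).
$$

For $\Pi'=0$ we have $\Phi(Q^0)=\bQ[\{0\}]\otimes\mathbf U$, where $\{0\}$ is the origin of $\cA$ and
$$
\mathbf U=\Sym^n[\bQ\xrightarrow{\,p\,}\underline\cA_\fo]\otimes^L_{\cR_0}U
$$
is an absolute complex of finite type with realization $U$. The projection $\mathbf Q\to\Phi(Q^0)$ induces on $H_0$ the inclusion $N_0\subset R\otimes U$.

\subsection{Hodge classes}

For a quasi-projective $Z$ and a closed $Z'\subset Z$, put $\mathbf C(Z,Z',j)=\Cone(\bQ[Z']\to\bQ[Z])[-j]$. This is an absolute complex of finite type, and $H_0|\mathbf C(Z,Z',j)|=H_j(Z,Z';\bQ)$. Put $\mathbf T=\mathbf C(\bG_m,\{1\},1)$, so that $|\mathbf T|\simeq\bQ$.

The triples $(Z,Z',j)$ are the vertices of Nori's diagram. Its edges are the morphisms of pairs and the boundary maps of triples. Both kinds lift to morphisms of the complexes $\mathbf C$ in the derived category of presheaves. For a finite subdiagram $D$, let $\End(D)$ be the algebra of families of endomorphisms of the $H_j(Z,Z';\bQ)$ commuting with the edges. We use two results.
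\begin{itemize}
\item (Nori, see \cite[Chapters 8, 9]{HM}.) The coalgebra $\varinjlim\End(D)^\vee$ is a commutative bialgebra. Its product comes from products of pairs with free homology concentrated in one degree. The motivic Galois group is the spectrum of its localization at the matrix coefficient of $(\bG_m,\{1\},1)$.
\item (Andr\'e \cite[Theorem 1.2.1]{An}.) For a 1-motive over $\bC$, the image of the motivic Galois group on its Betti realization is its Mumford--Tate group. This applies to $H_1(Z,Z')$ for a curve $Z$, see \cite{AB}.
\end{itemize}

\begin{proposition}\label{propAn}
There exist $e\ge0$, an absolute complex $\mathbf V$ of finite type, and a morphism $\mathbf U\otimes\mathbf T^{\otimes e}\to\mathbf V$ in the derived category such that the kernel of $U\to H_0|\mathbf V|$ is $U'$.
\end{proposition}

\begin{proof}
For $\mathbf F$ of finite type, call a subspace of $H_0|\mathbf F|$ {\it definable} if it is the image of $H_0|\mathbf F'|$ under a morphism $\mathbf F'\to\mathbf F$ with $\mathbf F'$ of finite type. Finite sums and images of definable subspaces are definable. So are preimages, by taking homotopy fiber products. It suffices to show that $U'$ is definable in $H_0|\mathbf U\otimes\mathbf T^{\otimes e}|$ for some $e$, since $\mathbf V$ can then be taken to be a cone.

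Choose $p'\in\cA_\fo$ in no proper algebraic subgroup. Let $Z$ be the normalization of an irreducible curve in $\cA_\fo\times\bA^1$ through $(0,0)$, $(p,1)$, and $(p',2)$. Let $a,b\in Z$ lie over the first two points. The curve $Z$ is affine, and $\iota:Z\to\cA_\fo$ is onto on rational $H_1$. There is a chain map
$$
\mathbf C(Z,\{a,b\},1)\to[\bQ\xrightarrow{\,p\,}\underline\cA_\fo],\qquad a\mapsto0,\quad b\mapsto1,\quad f\mapsto\iota f.
$$
Put $L=H_1(Z,\{a,b\};\bQ)$. By the proof of Lemma \ref{lemReal}, the induced map $L\to\bQ\oplus\cE$ sends a path from $a$ to $b$ to the endpoint of the lift of its image starting at $0$. This is the Hodge realization of the morphism of 1-motives induced by $\iota$, see \cite[10.3]{De}. So it is a surjection of mixed Hodge structures.

A basis $u_1,\dots,u_r$ of $U$ gives a surjection $\cR_0^r=(\Sym^n(\bQ\oplus\cE))^r\to U$. It is equivariant for $1+\fo$, which is Zariski dense in $G$. So it is a morphism of mixed Hodge structures. Composing, we get a morphism
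$$
(\mathbf C(Z,\{a,b\},1)^{\otimes n})^r\to\mathbf U
$$
which induces a surjection of mixed Hodge structures $(L^{\otimes n})^r\to U$. Let $L'$ be the preimage of $U'$. It suffices to show that $L'$ is definable after a twist.

By Andr\'e's theorem, $L'$ is stable under the motivic Galois group. So the matrix coefficients from $L'$ to the quotient by $L'$ are killed by some power $e$ of the element that was inverted. Let $v$ be the vertex $((Z,\{a,b\})^n\times(\bG_m,\{1\})^e,\,n+e)$. We conclude that $L'\subset H_0|\mathbf C(v)|^r$ is stable under $\End(D)$ for some finite $D$ containing $v$.

The rest is Nori's argument. Let $\mathbf F$ be the sum of the complexes attached to the vertices of $D$, and $M=H_0|\mathbf F|$. Then $\End(D)$ is the commutant in $\End(M)=H_0|\mathbf F\otimes M^\vee|$ of finitely many endomorphisms $f$ of $\mathbf F$, namely edges and projectors. Left multiplication by $f$ is induced by $f\otimes1$. Right multiplication is induced by a linear map of $M^\vee$. So $\End(D)$ is the kernel of a map induced by a morphism, and it is definable. For $x\in L'$, the map $\varphi\mapsto\varphi x$ is induced by linear forms on $M^\vee$ and projections. So $\End(D)x$ is definable. Hence so is $L'$, which is a finite sum of such subspaces. Finally, take its preimage under the K\"unneth map $\mathbf C(Z,\{a,b\},1)^{\otimes n}\otimes\mathbf T^{\otimes e}\to\mathbf C(v)$, which is a quasi-isomorphism after realization.
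\end{proof}

\begin{proposition}\label{propD}
There exist $k$ and a bounded complex $\mathbf D$ of finite sums of presheaves $\bQ[Y]$, with $Y$ cells, such that $J^0_k(|\mathbf D|)=I$.
\end{proposition}

\begin{proof}
Consider the cone of the composition
$$
\mathbf Q\otimes\mathbf T^{\otimes e}\to\bQ[\{0\}]\otimes\mathbf U\otimes\mathbf T^{\otimes e}\to\bQ[\{0\}]\otimes\mathbf V.
$$
The realization of the target is $R\otimes H_*|\mathbf V|$ with zero differential. The realization of the source has homology only in degrees $0$ and $-m$. The ring $R$ has global dimension $\rk\Pi\le m-3$. So the source is the direct sum of its two homology modules, and it has a projective model $F$ with $F_{-1}=F_{-2}=0$ and $H_0F=N_0$.

The cone therefore has a model with $R\otimes H_0|\mathbf V|$ in degree $0$ and $d_0=0$. The image of $d_1$ is the image of $N_0$. For $k=\dim H_0|\mathbf V|$, the ideal $J^0_k$ is generated by the entries of $d_1$. By Propositions \ref{propEq} and \ref{propAn}, it equals $I$. Choose a bounded below model of the cone by cells, and discard the terms of degree $>2$. By (J1), this does not change $J^0_k$.
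\end{proof}

\section{From complexes to varieties}\label{sec6}

\subsection{A base variety}

\begin{lemma}\label{lemBase}
There is a connected affine variety $B$ with $H_1(B,\bZ)\simeq\Pi$ as Hodge lattices, smooth if $\Pi=\Pi_-$, with the following property. There is a bounded complex $\mathbf D_B$ of finite formal sums of connected affine $B$-varieties, whose differentials are $\bQ$-linear combinations of $B$-morphisms, such that $J^0_k(C(\mathbf D_B))=I$.
\end{lemma}

\begin{proof}
Write $\Gamma$ as a product of cyclic groups. Let each infinite factor act on an infinite chain of affine lines, shifting by three steps. Let each finite factor act on the quadric $\sum_{j=1}^Nx_jy_j=1$ by $(x,y)\mapsto(\zeta x,\zeta^{-1}y)$, where $N$ is large. The product $E$ of these spaces is $(2N-2)$-connected, and $\Gamma$ acts freely on it. Let $\Gamma$ act on $\cA$ by translation through $u$, and put
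$$
B_0=(\cA\times E)/\Gamma.
$$
This is a variety, since it is a Zariski locally trivial bundle with quasi-projective fiber over a product of triangles of lines. If $\Pi=\Pi_-$, it is smooth and quasi-projective. Its universal cover is $V\times E$, with deck group $\Pi$. Finite subchains give an exhaustion of $E$ by affine varieties homotopy equivalent to $E$. We call them boxes.

We check that the mixed Hodge structure on $H_1(B_0)=\Pi$ is the given one. Fix $e_0\in E$. The map $\cA\times\{e_0\}\to B_0$ shows that the inclusion of $K_\bQ$ is a morphism for both structures. For $0\ne\gamma\in\Gamma$, choose a smooth connected curve $Z\to\cA$ with distinct points $a,b$ over $0,u(\gamma)$, and a box $E'$ containing $e_0$ and $\gamma e_0$. Glue $Z\times\{e_0\}$ to $\{0\}\times E'$ by $a\sim\gamma e_0$ and $b\sim e_0$. The result maps to $B_0$, and its first homology is $H_1(Z,\{a,b\})$. The induced map to $\Pi$ sends a path from $a$ to $b$ to the element of the coset $\gamma$ given by the endpoint of its lift to $V$. As in Proposition \ref{propAn}, this map is also a morphism for the given structure. These maps and $K_\bQ$ together span $\Pi_\bQ$. By strictness, the two structures agree.

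Replace each cell $(Y,y)$ in degree $j$ of $\mathbf D$ by $Y\times E_j$, where $E_j$ is a box, mapped to $B_0$ by $(t,e)\mapsto[y(t),e]$. Replace each morphism $(f,\gamma)$ by $f\times\gamma$. Only finitely many $\gamma$ occur, so we can choose the boxes with $\gamma E_j\subset E_{j-1}$. This gives a complex of $B_0$-varieties. The induced $\Pi$-cover of $Y\times E_j$ is $\widehat Y\times E_j$. For $N$ large, the projection to $|\mathbf D|$ is an isomorphism on homology in degrees $\le1$. So $J^0_k$ is unchanged.

Finally, take $B\to B_0$ as in Lemma \ref{lemAff}, or a Jouanolou torsor if $\Pi=\Pi_-$, and pull the complex back to $B$. Its terms remain affine, since $B_0$ is separated.
\end{proof}

\begin{lemma}\label{lemSimp}
For $s$ large, there is a simplicial affine variety $Z_\bullet$ over $B$ with
$$
\Cone(C(Z_\bullet)\to C(B))\simeq C(\mathbf D_B)[s+1].
$$
\end{lemma}

\begin{proof}
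We work with presheaves on connected affine $B$-varieties, so that $B$ is the point. Let $\mathbf D_B$ lie in degrees $a,\dots,b$. We construct pointed simplicial affine varieties $Z^{(j)}$ whose reduced chain complex of presheaves is quasi-isomorphic to $(\mathbf D_B)_{\le j}[s]$. Start with $Z^{(a-1)}=B$.

Let $Y$ be a summand of $\mathbf D_B$ in degree $j+1$. Its boundary is a class in the reduced homology $\widetilde H_{j+s}(Z^{(j)}(Y),\bQ)$ of the simplicial set of $Y$-points. By construction this simplicial set is $(a+s-1)$-connected. For $s$ large we have $j+s\le2(a+s-1)$, so the rational Hurewicz map is onto. Hence a nonzero multiple of the class is represented by a simplicial map $\Sigma\to Z^{(j)}(Y)$ from a finite triangulated sphere. Attach $Y\times\Cone(\Sigma)$ along the corresponding map $Y\times\Sigma\to Z^{(j)}$. In each simplicial degree this adds finitely many disjoint copies of $Y$. Doing it for all $Y$ gives $Z^{(j+1)}$, since rescaling the summands does not change a mapping cone.

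Take $Z_\bullet=Z^{(b)}$. A quasi-isomorphism of bounded below complexes of projective presheaves is a homotopy equivalence. So we may apply $C$ to it.
\end{proof}

\subsection{Deformation to the normal cone}

For a closed embedding $Y'\subset Y$ of affine varieties with ideal $\mathfrak b$, put
$$
D(Y,Y')=\Spec\cO(Y)[t,\mathfrak b/t].
$$
This affine variety is functorial in the pair. It is smooth if $Y$ and $Y'$ are smooth. For smooth varieties, motivic versions of the next lemma are in \cite{ADO}.

\begin{lemma}\label{lemDef}
The space $D=D(Y,Y')$ is the homotopy pushout of
$$
Y'\times\bA^1\leftarrow Y'\times\bG_m\to Y\times\bG_m.
$$
Hence, if $Y$ lies over $B$, there is a natural chain of quasi-isomorphisms
$$
\Cone(C(D)\to C(Y))\simeq\Cone(C(Y')\to C(Y))[2].
$$
The same holds for ordinary integral chains.
\end{lemma}

\begin{proof}
Let $f=(f_1,\dots,f_c)$ generate $\mathfrak b$. Then $D$ is the closure of $\{(x,t,s)\mid t\ne0,\ ts=f(x)\}$ in $Y\times\bA^1\times\bA^c$. It contains $Y\times\bG_m=\{t\neq0\}$ and $Y'\times\bA^1=\{s=0\}$.

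Rescale $t$ and $s$ by nonnegative real numbers, keeping $|t||s|$ fixed and moving $|t|-|s|$ linearly to zero. This stays in the closure of an orbit of the action $(t,s)\mapsto(\mu t,\mu^{-1}s)$, so it stays in $D$. It is a deformation retraction onto
$$
\{|t|=|s|\}\simeq\{(x,t)\mid|t|^2=|f(x)|\}.
$$
This space is $Y\times S^1$ with the circles over $Y'$ collapsed. As $(Y,Y')$ is triangulable, it is the homotopy pushout of $Y'\leftarrow Y'\times S^1\to Y\times S^1$. The retraction maps the square in the statement to this one by homotopy equivalences.

For the last assertion, map $D$ to $Y\times\bA^1$. The cone becomes the chain complex of the product of pairs $(Y,Y')\times(\bA^1,\bG_m)$.
\end{proof}

\begin{proposition}\label{propVar}
Let $Z_\bullet$ be a simplicial affine variety over $B$, and let $i,k$ be given. There exist arbitrarily large $i'$ and connected affine $B$-varieties $X$ such that $H_1(X,\bZ)\to H_1(B,\bZ)$ is an isomorphism and
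$$
J^{i'}_k(X)=J^i_k\big(\Cone(C(Z_\bullet)\to C(B))\big).
$$
If $B$ and all $Z_j$ are smooth, then $X$ can be taken smooth.
\end{proposition}

\begin{proof}
A {\it cube} $Y$ is a contravariant functor $S\mapsto Y_S$ from the subsets of a finite set to affine $B$-varieties. Let $\Tot C(Y)$ be the total complex, with $C(Y_S)$ shifted by $|S|$. It is perfect and has a free model in degrees $\ge0$.

For $S\subset\{0,\dots,q\}$, put $Y_S=Z_{|S|-1}$ and $Y_\emptyset=B$. The homotopy colimit over the nonempty $S$ is the $q$-skeleton of $Z_\bullet$ \cite[Lemma 1.2.4.17]{Lu}. So for $q$ large, $J^i_k(\Tot C(Y))$ is the required ideal, by (J1). It now suffices to lower the dimension of a cube by one, keeping this ideal in an arbitrarily large degree, and keeping $H_0$ and $H_1$ of $Y_\emptyset$.

View $Y$ as a morphism $Y'\to Y''$ of cubes of one dimension less, with $Y''_\emptyset=Y_\emptyset$. Choose closed embeddings of the $Y'_S$ in affine spaces $\bA_S$. They give compatible closed embeddings
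$$
Y'_S\subset Y''_S\times\prod_{S'\subset S}\bA_{S'}.
$$
Apply Lemma \ref{lemDef} to each of them. We get a cube $D$ with a morphism $D\to Y''$ whose total cone is $\Tot C(Y)[2]$. Repeat the construction with this morphism. After $e$ steps we have a cube $D^{(e)}$ and a triangle
$$
\Tot C(D^{(e)})\to\Tot C(Y'')\to\Tot C(Y)[2e].
$$
The middle term is perfect and independent of $e$. So for $e$ large the second map is zero, and
$$
\Tot C(D^{(e)})\simeq\Tot C(Y'')\oplus\Tot C(Y)[2e-1].
$$
By (J2), $J^{i+2e-1}_k(\Tot C(D^{(e)}))=J^i_k(\Tot C(Y))$ for $e$ large. The cone of $D^{(e)}_\emptyset\to Y_\emptyset$ has integral homology only in degrees $\ge2e$. So this map is an isomorphism on $H_0$ and $H_1$. All steps preserve smoothness. A cube of dimension zero is the required variety.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

Lemmas \ref{lemBase} and \ref{lemSimp} and Proposition \ref{propVar} give a connected affine variety $X\to B$ with $J^i_k(X)=I$, where $i$ is as large as we like. The isomorphism $H_1(X,\bZ)\simeq H_1(B,\bZ)=\Pi$ comes from a morphism of varieties, so it respects the mixed Hodge structures.

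Suppose that $\Pi=\Pi_-$, so that $B$ is smooth. Using resolutions of singularities and affine open covers, choose a hypercover $Z_\bullet\to X$ by smooth affine varieties \cite[6.2.5]{De}. By cohomological descent \cite[5.3.5]{De}, applied to the $\Pi$-covers, $C(Z_\bullet)\to C(X)$ is a quasi-isomorphism. Since $i$ is large and $C(B)$ is a fixed perfect complex,
$$
J^{i+1}_k\big(\Cone(C(Z_\bullet)\to C(B))\big)=J^i_k(X)=I.
$$
A second application of Proposition \ref{propVar} gives a smooth variety. \hfill$\Box$

\end{document}
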